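\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Out}{\mathcal{O}}
\newcommand{\Stab}{\mathcal{S}}
\newcommand{\DA}{\mathit{DA}}
\newcommand{\TDA}{\mathit{TDA}}

\begin{document}
\title{Comparing Tier Structures under the\\ Tiered Deferred Acceptance Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a change of tiers changes the Nash equilibrium outcomes of the tiered deferred acceptance mechanism. Call two schools linked if their priorities and quotas form an Ergin cycle. The equilibrium outcomes of one tier structure are among those of another at every preference profile if and only if the second keeps together every linked pair that the first keeps together. In particular, the order of the tiers never matters, as Xie (2024) conjectured. The proof rests on showing that a rejection chain which returns to its initiator visits a set of schools connected by links. At a single given preference profile, the same comparison is coNP-hard.
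\end{abstract}

\newpage
\section{Introduction}

Some admission systems, including those for colleges in China and high schools in Turkey, fill their schools one group at a time. The tiered deferred acceptance (TDA) mechanism is a model of this practice. It runs the student-proposing deferred acceptance (DA) algorithm for the first tier of schools, removes the students who obtain a seat, and moves on to the next tier. A student may then gain by withholding an early application, so a tier structure has to be judged by the equilibria of the game it induces.

A designer can merge tiers, split them, reorder them, or move schools between them. Which of these reforms change the equilibrium outcomes? \citet{xie} gives two partial answers. First, merging consecutive tiers preserves every equilibrium outcome. Second, the equilibrium outcomes always coincide with the stable matchings exactly when no tier contains a priority cycle in the sense of \citet{ergin}. When tiers do contain cycles, these results do not say whether a merger adds any outcome, and they do not compare two structures unless one is obtained from the other by merging consecutive tiers. For reordering, Xie conjectures that the outcomes are unchanged.\footnote{The two results are Theorems 1 and 2 of \citet{xie}. The conjecture appears in a footnote after Corollary 1 of that paper.}

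This paper gives a necessary and sufficient condition that covers every reform, for arbitrary priorities and quotas. The following example shows the objects involved.

\begin{example}\label{ex:intro}
We use the priorities of \citet[Example 1]{xie}. Schools $a,b,c$ have one seat each, and
\[
1\succ_a 3\succ_a 2,\qquad 1\succ_b 2\succ_b 3,\qquad 3\succ_c 1\succ_c 2 .
\]
Let the acceptable schools of students $1,2,3$ be $(c,b)$, $(b)$ and $(b,c)$, in order of preference. Suppose $b$ and $c$ share a tier, students $1$ and $3$ report truthfully, and student $2$ applies nowhere. Then $1$ attends $c$ and $3$ attends $b$, although $2$ wants $b$ and outranks $3$ there. This is nevertheless an equilibrium. If $2$ applied to $b$, he would displace $3$, who would displace $1$ at $c$, who would displace $2$ at $b$.

The chain is possible because $1\succ_b2\succ_b3$ and $3\succ_c1$. No such pattern involves $a$, and we say that $b$ and $c$ are the only linked pair. Three of the thirteen tier structures keep this pair together: $a$ can come before the pair, after it, or in the same tier. By our main theorem, these three have the same equilibrium outcomes at every preference profile. Thus giving $a$ its own tier, early or late, leaves the equilibrium outcomes of the DA mechanism exactly as they were.\hfill$\square$
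\end{example}

We prove three theorems. The first is the comparison of tier structures (Theorem~\ref{thm:main}). Fix priorities and quotas. Every equilibrium outcome under $t$ is one under $t'$, whatever the preferences, if and only if any two linked schools that share a tier under $t$ also share a tier under $t'$. Hence the equilibrium correspondence determines, and is determined by, the partition of the tiers into components connected by links. Both results of Xie quoted above are special cases, and so is the conjecture.

The second theorem concerns the DA algorithm itself (Theorem~\ref{thm:chain}). If an application sets off a chain of displacements that ends by displacing the applicant, then the schools on the chain are connected by links. Such a chain may be long and may revisit schools and students. Ergin's argument finds one linked pair on it. Connectedness is what allows a condition on pairs of schools to govern all equilibria.

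The third theorem addresses the comparison at one given preference profile (Theorem~\ref{thm:hard}). Deciding whether a matching is an equilibrium outcome is NP-complete even with a single tier, and comparing two tier structures is coNP-hard. So the criterion of Theorem~\ref{thm:main}, which can be checked in polynomial time, has no such counterpart for individual profiles unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:main}, \ref{sec:chain} and~\ref{sec:single} present the three theorems. Section~\ref{sec:disc} considers short lists, the welfare of schools, and the limits of the results. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:concl} closes with open questions. Appendix~\ref{app:proofs} contains the proofs and Appendix~\ref{app:ex} two further examples.

\section{Model}\label{sec:model}

We work in the model of \citet{xie}. There are finite sets $I$ of \textbf{students} and $S$ of \textbf{schools}. School $s$ has a \textbf{quota} $q_s\ge1$ and a strict \textbf{priority order} $\succ_s$ on $I$.\footnote{A school without seats affects no outcome and can be deleted.} Student $i$ has a linear order $R_i$ on $S\cup\{i\}$, with strict part $P_i$, where $i$ stands for being unmatched. We write a preference as the \textbf{list} of its acceptable schools, best first. A \textbf{problem} consists of all these data.

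A \textbf{matching} $\mu$ gives each student $i$ an element $\mu(i)\in S\cup\{i\}$, with $|\mu^{-1}(s)|\le q_s$ for all $s$. School $s$ is \textbf{full} if equality holds. The set of students \textbf{below the cutoff} of $s$ is
\[
D_s(\mu)=
\begin{cases}
\{i\in I: i'\succ_s i\text{ for all }i'\in\mu^{-1}(s)\}&\text{if $s$ is full under $\mu$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
A pair $(j,s)$ \textbf{blocks} $\mu$ if $s\mathrel{P_j}\mu(j)$ and $j\notin D_s(\mu)$. A matching is \textbf{individually rational} if nobody is assigned an unacceptable school, and \textbf{stable} if in addition no pair blocks it. We write $\Stab(R)$ for the set of stable matchings.

A \textbf{tier structure} $t$ is an ordered partition $(S_1,\dots,S_T)$ of $S$ into nonempty \textbf{tiers}. The index of the tier containing $s$ is $t_s$.

\subsection{Mechanisms and Equilibria}

Let $Q$ be a profile of reported lists. In the \textbf{DA algorithm} \citep{gs}, a student who is not held by any school proposes to the first school on his list that has not rejected him. Each school holds its highest-priority proposers up to its quota and rejects the others. When no proposal remains to be made, the held students form the matching $\DA(Q)$.

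The \textbf{TDA mechanism} has $T$ rounds. Round $\tau$ runs the DA algorithm on the schools in $S_\tau$ and the students not yet assigned, with lists restricted to $S_\tau$. The assignments made in a round are final. The resulting matching is $\TDA(t)(Q)$. With one tier, this is the DA mechanism.

A profile $Q$ is an \textbf{equilibrium under $t$ at $R$} if no student $i$ can obtain an assignment that is better according to $R_i$ by changing only his own list. Thus equilibrium always means pure Nash equilibrium. With quotas and priorities understood, the set of \textbf{equilibrium outcomes} is
\[
\Out^t(R)=\{\TDA(t)(Q): Q\text{ is an equilibrium under $t$ at $R$}\}.
\]

\section{Comparison of Tier Structures}\label{sec:main}

In Example~\ref{ex:intro}, all that mattered about a tier structure was whether it separated $b$ from $c$. To state the general result, we record which pairs of schools carry a cycle in the sense of \citet{ergin}.

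\begin{definition}\label{def:link}
An \textbf{Ergin cycle} on an ordered pair $(a,b)$ of distinct schools consists of distinct students $i,j,k$ and disjoint sets $I_a,I_b\subseteq I\setminus\{i,j,k\}$ such that
\begin{enumerate}
\item $i\succ_a j\succ_a k$ and $k\succ_b i$;
\item $I_a$ consists of $q_a-1$ students above $j$ at $a$, and $I_b$ consists of $q_b-1$ students above $i$ at $b$.
\end{enumerate}
Schools $a$ and $b$ are \textbf{linked} if there is an Ergin cycle on $(a,b)$ or on $(b,a)$. The \textbf{link graph} has vertex set $S$ and the linked pairs as edges.
\end{definition}

\begin{definition}
A \textbf{block} of $t$ is a connected component of the subgraph of the link graph induced by a tier of $t$.
\end{definition}

The blocks form an unordered partition of $S$ that does not depend on preferences.

\begin{theorem}\label{thm:main}
Fix any quotas and priorities. For any tier structures $t$ and $t'$, the following are equivalent.
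\begin{enumerate}
\item $\Out^t(R)\subseteq\Out^{t'}(R)$ for every preference profile $R$.
\item For all linked schools $a$ and $b$, $t_a=t_b$ implies $t'_a=t'_b$.
\item Every block of $t$ is contained in a block of $t'$.
\end{enumerate}
\end{theorem}

Separating a linked pair destroys an equilibrium outcome like the one in Example~\ref{ex:intro}, so condition 2 is necessary. Sufficiency follows from a stronger fact: after some deletions, one and the same profile is an equilibrium under all the relevant tier structures.

\begin{proposition}\label{prop:normal}
Let $Q$ be an equilibrium under $t$ at $R$, with outcome $\mu$. By deleting schools from the lists in $Q$, one can obtain a profile $Q^*$ such that
\begin{enumerate}
\item each student $i$ matched under $\mu$ lists $\mu(i)$ first and lists only schools in the block of $t$ containing $\mu(i)$, and the other students list nothing;
\item $Q^*$ is an equilibrium at $R$, with outcome $\mu$, under every tier structure that keeps each block of $t$ inside one tier.
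\end{enumerate}
\end{proposition}

The argument has three steps. First, we delete from each list the schools at which the student is below the cutoff. This needs justification, because a deviating student vacates a seat that a deleted application could have filled. A counting argument shows that such applications are never needed to defeat a deviation. Second, after these deletions, a student who acts on a blocking pair starts a single chain of displacements, which must come back to him. The chain cannot return from a later tier, so it stays in one tier, and by Theorem~\ref{thm:chain} below it stays in one block. Third, applications outside a student's own block therefore displace nobody on these chains, and they can be deleted too.

The first consequence settles Xie's conjecture and identifies all comparisons that hold regardless of priorities.

\begin{corollary}\label{cor:order}
If every tier of $t$ is contained in a tier of $t'$, then $\Out^t(R)\subseteq\Out^{t'}(R)$ for all quotas, priorities and preferences. When $|I|\ge3$, the converse also holds. In particular, reordering the tiers never changes the set of equilibrium outcomes.
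\end{corollary}

The second consequence lists everything that a designer who knows the priorities can achieve by choosing tiers.

\begin{corollary}\label{cor:class}
Fix quotas and priorities. Two tier structures have the same correspondence $R\mapsto\Out^t(R)$ if and only if they have the same blocks. The correspondences that arise are thus in bijection with the partitions of $S$ into sets that are connected in the link graph. Inclusion of correspondences is refinement of partitions, and the partition into singletons gives the stable correspondence.
\end{corollary}

The case of singletons recovers Theorem 2 of \citet{xie} and, with one tier, the implementation theorem of \citet{hk} for the DA mechanism.

\begin{remark}
The link graph can be computed in polynomial time. Given $a,b,i,j,k$, let $X$ and $Y$ be the sets of students outside $\{i,j,k\}$ who are above $j$ at $a$ and above $i$ at $b$, respectively. The sets $I_a,I_b$ exist exactly when $|X|\ge q_a-1$, $|Y|\ge q_b-1$ and $|X\cup Y|\ge q_a+q_b-2$. With enough students, every graph on $S$ occurs as a link graph (Example~\ref{ex:graph}).\hfill$\square$
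\end{remark}

\section{Closed Rejection Chains}\label{sec:chain}

A link involves two schools, whereas the chain that deters a deviation may involve many. One might expect that separating two groups of schools could break a long chain even when no link joins the groups. This section shows that it cannot. The statement involves only quotas and priorities.

\begin{definition}\label{def:chain}
Let student $j$ be unmatched under a matching $\lambda_0$. A \textbf{closed rejection chain} for $j$ from $\lambda_0$ consists of schools $s_1,\dots,s_L$, students $y_0,\dots,y_L$ and matchings $\lambda_1,\dots,\lambda_L$, with $L\ge1$, such that
\begin{enumerate}
\item $y_0=y_L=j$, and $y_n\ne j$ for $0<n<L$;
\item for $n=1,\dots,L$, school $s_n$ is full under $\lambda_{n-1}$, its lowest-priority student is $y_n$, we have $y_{n-1}\succ_{s_n}y_n$, and $\lambda_n$ arises from $\lambda_{n-1}$ by giving the seat of $y_n$ to $y_{n-1}$ and leaving $y_n$ unmatched.
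\end{enumerate}
We say that $y_n$ is \textbf{displaced} from $s_n$ at step $n$.
\end{definition}

Schools may be repeated, and so may the students $y_1,\dots,y_{L-1}$. Since $j$ keeps his seat until the last step, $s_L=s_1$. Since a displaced student is below everyone who remains, $s_{n+1}\neq s_n$.

\begin{theorem}\label{thm:chain}
The schools of any closed rejection chain induce a connected subgraph of the link graph.
\end{theorem}

To prove this, we suppose that the schools split into two sides with no link between them. The absence of links lets us transfer priority comparisons from one side to the other. The net movement of students from $\lambda_0$ to $\lambda_L$ decomposes into cycles. By examining the last displacement at the schools of a cycle, we show that the cycle lies on one side. We then examine the last displacement on the side that does not contain $s_1$. The student displaced there ends on the other side, and the two cycles that he connects produce a link between the sides.

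\section{Comparison at a Single Preference Profile}\label{sec:single}

Theorem~\ref{thm:main} compares tier structures over all preference profiles. At one profile, separating a linked pair may be harmless, and one would like to know when. Proposition~\ref{prop:normal} reduces the description of $\Out^t(R)$ to structures with two tiers.

\begin{proposition}\label{prop:two}
Let $t=(S_1,\dots,S_T)$ with $T\ge2$, and let $t(\tau)=(S_\tau,S\setminus S_\tau)$. In every problem,
\[
\Out^t(R)=\bigcap_{\tau=1}^T\Out^{t(\tau)}(R).
\]
\end{proposition}

The question that remains inside a tier is computationally hard. In the next theorem the sets of students and schools are part of the input.

\begin{theorem}\label{thm:hard}
The following hold, even for problems with unit quotas, at most two acceptable schools per student, and a unique stable matching.
\begin{enumerate}
\item Deciding whether a given matching is an equilibrium outcome of the DA mechanism is NP-complete.
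\item Deciding whether all equilibrium outcomes of the DA mechanism are stable is coNP-hard.
\item Deciding whether $\Out^t(R)\subseteq\Out^{t'}(R)$ is coNP-hard, even if $t$ has one tier and $t'$ only splits off one school.
\end{enumerate}
\end{theorem}

The reduction uses two students, each of whom has a justified claim to the other's seat. One profile of reports must deter both claims. We choose priorities so that this is possible exactly when a given directed graph contains two disjoint cycles through two prescribed vertices.

\section{Discussion}\label{sec:disc}

\subsection{Limits on List Length}

Admission systems often cap the number of schools a student may list in each tier. Theorem~\ref{thm:main} remains true if the same cap $\kappa\ge2$ applies to every tier of $t$ and $t'$. The proof needs no change: it tests equilibrium only against lists of length at most one, each list in $Q^*$ is part of a list submitted for one tier of $t$, and the profile used for necessity has lists of length at most two.

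\subsection{Welfare of Schools}

Suppose each school has responsive preferences and finds every student acceptable. That is, it gains when a student is replaced by one of higher priority, and when an empty seat is filled. Given quotas and priorities, say that $t$ \textbf{protects} school $s$ if, at every $R$, school $s$ weakly prefers every matching in $\Out^t(R)$ to $\DA(R)$. \citet[Theorem 3]{xie} shows that, with at least three students, protection for all quotas and priorities requires one school per tier. The following result treats each priority structure separately.

\begin{proposition}\label{prop:welfare}
Fix quotas, priorities and a school $s$. A tier structure protects $s$ if and only if all its blocks are singletons.\footnote{Example 6 of \citet{xie} reports a school that is never harmed although another tier contains a cycle. Responsiveness is defined there only between classes of equal size. The conclusion of that example does not survive when an empty seat counts as a loss, as it does here.}
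\end{proposition}

Thus the fewest tiers with which any one school can be protected is the chromatic number of the link graph.

\subsection{Scope of the Results}

The irrelevance of order depends on schools admitting by a single priority order and a quota. It fails with minority reserves (Example~\ref{ex:reserve}). It also depends on the solution concept: \citet[Section 6.4]{xie} shows that reordering can change the outcomes of equilibria in undominated strategies. The profile $Q^*$ in Proposition~\ref{prop:normal} may use weakly dominated lists.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{xie}, from which we take the model and the question. We also use two of its devices: the representation of the TDA mechanism as the DA mechanism applied to lists sorted by tier, and the reduction to deviations that name a single school. Earlier, \citet{dk} studied two-stage assignment and its Nash equilibria. \citet{adek} analyze a two-stage game in which students observe the first stage, and obtain stable outcomes under acyclic priorities. Theorem~\ref{thm:main} differs from the implementation results in this literature in that it exactly compares sets that contain unstable outcomes.

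For the DA mechanism, \citet{hk} show that equilibria are nested as a cap on list length is relaxed, and that Ergin's acyclicity characterizes Nash implementation of the stable matchings. \citet{ant} compare the instability of capped mechanisms under sincere reports, where acyclicity again plays a part. These results turn on whether a cycle exists. Ours use the graph formed by all the cycles.

The idea of shortening a long priority cycle to one with two schools is due to \citet{ergin}, and Lemma~\ref{lem:transfer} develops it. The initiator of a closed chain is an interrupter in the sense of \citet{kesten}. Rejection chains are used by \citet{kp} to study incentives in large markets. \citet{tdk} define essential stability through claims whose chain of reassignments removes the claimant. Their chains follow true preferences, whereas ours follow reports, and the freedom to choose reports is the source of Theorem~\ref{thm:hard}. On the computational side, \citet{gim} study the verification of a given strategy profile when the side receiving proposals is strategic. Our reduction is from the disjoint paths problem of \citet{fhw}.

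\section{Conclusion}\label{sec:concl}

A tier structure affects the pure Nash equilibrium outcomes only through its blocks, and any change of blocks matters at some preference profile. An argument for admitting students to certain schools early must therefore rest on something outside this benchmark, such as reserves, uncertainty, or a selection among equilibria.

We have not treated mixed equilibria, or games in which students observe one round before reporting for the next. It would be useful to know which comparisons survive in those settings, and which choice rules other than admission by priority make the order of the tiers irrelevant.

\newpage
\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

\section{Proofs}\label{app:proofs}

We use three standard facts; see \citet{gs}, \citet{mw} and \citet[Chapters 2 and 5]{rs}.
\begin{enumerate}
\item[(F1)] $\DA(Q)$ is stable under $Q$ and does not depend on the order in which proposals are made.
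\item[(F2)] The same students are matched in all matchings that are stable under $Q$.
\item[(F3)] A school with responsive preferences weakly prefers every matching in $\Stab(R)$ to $\DA(R)$.
\end{enumerate}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:normal}}

Step 3 below uses Theorem~\ref{thm:chain}, whose proof in Section~\ref{app:chain} is independent of this subsection.

\subsubsection*{Step 1: A Test for Equilibrium}

Let $Q^t$ be obtained from $Q$ by sorting each list by tier, earlier tiers first, keeping the order within each tier. Then
\[
\TDA(t)(Q)=\DA(Q^t)
\]
\citep[Lemma 3]{xie}. Indeed, by (F1) the proposals under $Q^t$ can be processed tier by tier, and a tier receives no further proposal once its turn has ended.

Say that a profile $Q$ \textbf{excludes} $j$ from $s$ if $j$ is unmatched in $\DA((s),Q_{-j})$, where $(s)$ is the list containing only $s$.

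\begin{lemma}\label{lem:test}
Let $\mu=\TDA(t)(Q)$. Then $Q$ is an equilibrium under $t$ at $R$ if and only if $\mu$ is individually rational at $R$ and $Q^t$ excludes $j$ from $s$ whenever $s\mathrel{P_j}\mu(j)$.
\end{lemma}

\begin{proof}
The conditions say that neither the empty list nor a list of length one is a profitable deviation, so they are necessary. Conversely, suppose some deviation gives $j$ a school $s$. The resulting matching is stable under the sorted profile, hence also under $((s),Q^t_{-j})$. By (F2), $Q^t$ does not exclude $j$ from $s$. Under the stated conditions, $j$ therefore does not prefer $s$ to $\mu(j)$. By individual rationality, he does not gain by being unmatched either.
\end{proof}

\subsubsection*{Step 2: Trimming the Lists}

Call a profile \textbf{$\mu$-first} if every student $i$ matched under $\mu$ lists $\mu(i)$ first and all others list nothing. The DA outcome of such a profile is $\mu$. Moreover,
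\begin{equation}\label{eq:easy}
\text{a $\mu$-first profile excludes $j$ from $s$ whenever $j\in D_s(\mu)$,}
\end{equation}
because $q_s$ students of higher priority propose to $s$ at the start.

Given $Q$ with $\mu=\DA(Q)$, define the \textbf{trimmed profile} $Q^\circ$ by deleting from each list $Q_i$ every school $e$ with $i\in D_e(\mu)$. Since $\mu$ is stable under $Q$, the profile $Q^\circ$ is $\mu$-first.

\begin{lemma}\label{lem:trim}
If $Q$ excludes $j$ from $s$, then so does $Q^\circ$.
\end{lemma}

\begin{proof}
By \eqref{eq:easy}, we may assume $j\notin D_s(\mu)$. Let $\nu=\DA((s),Q_{-j})$, which leaves $j$ unmatched, and put
\[
K=\{e\in S: D_e(\nu)\not\subseteq D_e(\mu)\}.
\]
Stability of $\nu$ gives $j\in D_s(\nu)$, so $s\in K$. Each $e\in K$ is full under $\nu$. It also satisfies $D_e(\mu)\subseteq D_e(\nu)$, since both sets are lower segments of $\succ_e$.

Suppose $\nu(i)=e\in K$. Then $i\neq j$, the list $Q_i$ contains $e$, and $i\notin D_e(\mu)$. By stability of $\mu$, either $\mu(i)=e$ or $\mu(i)$ is a school listed before $e$. In the latter case, stability of $\nu$ gives $i\in D_{\mu(i)}(\nu)\setminus D_{\mu(i)}(\mu)$. In both cases $\mu(i)\in K$. Thus $\nu^{-1}(K)\subseteq\mu^{-1}(K)$. Since $\nu$ fills all seats in $K$, these sets are equal. Call this set $N$, and note that $j\notin N$.

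Let $\nu'$ agree with $\nu$ on $N\cup\{j\}$ and with $\mu$ elsewhere. This is a matching, and $D_e(\nu')=D_e(\nu)$ for $e\in K$. We check that it is stable under $((s),Q^\circ_{-j})$.
\begin{itemize}
\item A student outside $N\cup\{j\}$ has his first choice, or has an empty list and is unmatched.
\item Student $j$ lies in $D_s(\nu')$, because $s\in K$.
\item Let $i\in N$. We saw that $i\notin D_{\nu(i)}(\mu)$, so $\nu(i)$ is on the list $Q^\circ_i$. If $e$ precedes it there, then $i\in D_e(\nu)$ by stability of $\nu$, and $i\notin D_e(\mu)$ because $e$ was not deleted. So $e\in K$ and $i\in D_e(\nu')$.
\end{itemize}
As $j$ is unmatched under $\nu'$, the lemma follows from (F2).
\end{proof}

\subsubsection*{Step 3: From Blocking Pairs to Closed Chains}

Given a $\mu$-first profile, a student $j$ and a school $s$, the \textbf{$(j,s)$-run} is the following execution of the DA algorithm, with $j$'s list replaced by $(s)$. All students other than $j$ make their first proposals and are held. This produces the matching $\mu^{-j}$, obtained from $\mu$ by leaving $j$ unmatched. Then $j$ proposes to $s$, and the algorithm continues. From this point on, at most one student is able to propose at any time.

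\begin{lemma}\label{lem:run}
Let $Q$ be an equilibrium under $t$ at $R$ with outcome $\mu$, and let $(j,s)$ block $\mu$ at $R$. Then the displacements in the $(j,s)$-run of $(Q^t)^\circ$ form a closed rejection chain for $j$ from $\mu^{-j}$, with $s_1=s$. All its schools lie in the block of $t$ containing $s$. In particular, $s$ and some other school of this block are full under $\mu$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:test} and~\ref{lem:trim}, $j$ ends the run unmatched. His proposal is initially held, since $j\notin D_s(\mu)$. Each proposal from then on, including his own, is refused at once, fills a vacancy, or displaces the lowest-priority student of a full school. If a vacancy were filled, or a displaced student other than $j$ exhausted his list, the run would stop with $j$ at $s$. So the run continues until $j$ is displaced, and its displacements form a closed rejection chain.

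For $0<n<L$, student $y_n$ lists $s_{n+1}$ after $s_n$. Lists are sorted by tier, so $t_{s_1}\le\dots\le t_{s_L}$. Since $s_L=s_1$, the chain lies in one tier. By Theorem~\ref{thm:chain}, it lies in one block. Finally, $s_1$ and $s_2$ are distinct and are full under $\mu^{-j}$, hence under $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Obtain $Q^*$ from $(Q^t)^\circ$ by deleting from each matched student's list the schools outside the block of his assignment. Each remaining list lies in one tier, so it is a sublist of the original one. Part 1 holds by construction.

Let $s\mathrel{P_j}\mu(j)$. We claim that $Q^*$ excludes $j$ from $s$. If $j\in D_s(\mu)$, this is \eqref{eq:easy}. Otherwise, by Lemma~\ref{lem:run}, all displacements in the $(j,s)$-run of $(Q^t)^\circ$ take place in the block $B$ containing $s$. A displaced student $i\ne j$ is first displaced from $\mu(i)$, so $\mu(i)\in B$, and $Q_i^*$ is his trimmed list restricted to $B$. His proposals outside $B$ were all refused at once and changed nothing. The $(j,s)$-run of $Q^*$ therefore makes the same displacements, and the claim follows.

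If $t'$ keeps each block of $t$ inside a tier, then $(Q^*)^{t'}=Q^*$. Hence $\TDA(t')(Q^*)=\mu$, and Lemma~\ref{lem:test} gives part 2.
\end{proof}

\subsubsection*{Step 4: The Equivalence}

Conditions 2 and 3 of Theorem~\ref{thm:main} are equivalent by the definition of a block. Condition 3 implies condition 1 by Proposition~\ref{prop:normal}.

Suppose condition 2 fails. Then there is an Ergin cycle $i,j,k,I_a,I_b$ on a pair $(a,b)$ with $t_a=t_b$ and $t'_a\ne t'_b$. Define $R$ by
\begin{equation}\label{eq:profile}
R_i=(b,a),\qquad R_j=(a),\qquad R_k=(a,b),
\end{equation}
with the list $(a)$ for students in $I_a$, the list $(b)$ for students in $I_b$, and the empty list for everyone else. This is the profile used by \citet{ergin} and \citet{xie}. Let $Q$ agree with $R$ except that $j$ lists nothing. Then $Q^t=Q$, and the outcome $\mu$ assigns $I_a\cup\{k\}$ to $a$ and $I_b\cup\{i\}$ to $b$. Everyone except $j$ has his best alternative. If $j$ lists $(a)$, then $a$ rejects $k$, next $b$ rejects $i$, and finally $a$ rejects $j$. By Lemma~\ref{lem:test}, $\mu\in\Out^t(R)$.

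The pair $(j,a)$ blocks $\mu$. The only schools that are full under $\mu$ are $a$ and $b$, and they lie in different tiers of $t'$. By Lemma~\ref{lem:run}, $\mu\notin\Out^{t'}(R)$. So condition 1 fails.\qed

\subsection{Proof of Theorem \ref{thm:chain}}\label{app:chain}

Fix a closed rejection chain for $j$. Let $K=\{s_1,\dots,s_L\}$ and $\nu=\lambda_L$. All schools in $K$ are full throughout the chain. For $e\in K$, write $A_e=\nu^{-1}(e)$ and $D_e=D_e(\nu)$. The sets $A_e$ are pairwise disjoint, and at $e$ everyone in $A_e$ is above everyone in $D_e$. For $e,f\in K$, write
\[
e\to f\quad\text{if}\quad D_e\cap A_f\ne\emptyset .
\]

Suppose, for a contradiction, that $K$ is the union of two disjoint nonempty \textbf{sides} with no link between them. Schools on different sides are called \textbf{opposite}.

\subsubsection*{Step 1: Transferring Comparisons between the Sides}

\begin{lemma}\label{lem:transfer}
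The following statements hold.
\begin{enumerate}
\item[(a)] Let $f,g$ be opposite, $y\in D_f$ and $z\in D_g$. If $y\succ_g z\succ_g x$ and $x\succ_f y$, then both $z$ and $x$ belong to $A_f$.
\item[(b)] Let $f_1\to\dots\to f_m$, with $m\ge1$, be schools opposite to $g$. Let $z\in D_g$ lie outside $A_{f_1}\cup\dots\cup A_{f_m}$. If some student in $D_{f_m}$ is above $z$ at $g$, then so is every student in $A_{f_1}\cup\dots\cup A_{f_m}$.
\item[(c)] If $f,g$ are opposite and $g\to f$, then $D_f\subseteq D_g\cup A_g$.
\item[(d)] If $f,g$ are opposite and $g\to f$, then $g\to h$ for every school $h\ne g$ that can be reached from $f$ along $\to$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we can choose $q_f-1$ students from $A_f\setminus\{z,x\}$. They are above $y$ at $f$. Choose also $q_g-1$ students from $A_g\setminus\{y\}$. They are above $z$, and hence above $x$, at $g$. The two sets are disjoint and avoid $y,z,x$. Together with $y,z,x$ they form an Ergin cycle on $(g,f)$, which is impossible.

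(b) Let $y\in D_{f_m}$ satisfy $y\succ_g z$, and let $x\in A_{f_m}$. Then $x\ne z$ and $x\succ_{f_m}y$. If $z\succ_g x$, part (a) would give $z\in A_{f_m}$. So all of $A_{f_m}$ is above $z$ at $g$. When $m>1$, this set contains a member of $D_{f_{m-1}}$, and we conclude by induction on $m$.

(c) Take $x\in D_g\cap A_f$, and let $u$ be the lowest member of $A_g$ at $g$. Suppose $y\in D_f\setminus(D_g\cup A_g)$. Then $y\succ_g u\succ_g x$ and $x\succ_f y$. With the sets $A_g\setminus\{u\}$ and $A_f\setminus\{x\}$, this is an Ergin cycle on $(g,f)$, which is impossible.

(d) Part (c) gives the following shortcut: if $e\to e'\to e''$, where $e,e'$ are opposite and $e''\ne e$, then $e\to e''$. Indeed, a student in $D_{e'}\cap A_{e''}$ is not in $A_e$, so he is in $D_e$.

Take a shortest walk $g\to f_1\to\dots\to f_m=h$ with $f_1$ opposite to $g$. Suppose $m\ge3$. If $f_2$ is opposite to $g$, the shortcut $g\to f_2$ gives a shorter such walk. Otherwise $f_1$ and $f_2$ are opposite, so $f_3=f_1$ or $f_1\to f_3$, and again the walk can be shortened. Hence $m\le2$. If $m=1$ we are done, and if $m=2$ the shortcut gives $g\to h$.
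\end{proof}

\subsubsection*{Step 2: Decomposing the Chain into Cycles}

Two observations follow from Definition~\ref{def:chain}.
\begin{enumerate}
\item[(O1)] A student displaced from $e$ is below everyone whom $e$ holds afterwards. So he belongs to $D_e$, and anyone displaced from $e$ later is above him at $e$.
\item[(O2)] If $0<n<L$, then $\nu(y_n)=s_m$ for some $m>n$, namely the last step at which $y_n$ takes a seat.
\end{enumerate}

Call the students $y_1,\dots,y_{L-1}$ \textbf{movers}. A mover $x$ is first displaced from $\lambda_0(x)$, so $x\in D_{\lambda_0(x)}\cap A_{\nu(x)}$. In particular, $\lambda_0(x)\ne\nu(x)$ and $\lambda_0(x)\to\nu(x)$. For each mover $x$, draw one arc from $\lambda_0(x)$ to $\nu(x)$.

A school $e\in K$ has $|\lambda_0^{-1}(e)\setminus A_e|$ outgoing arcs and $|A_e\setminus\lambda_0^{-1}(e)|$ incoming arcs. These numbers are equal because $e$ is full throughout. They are positive because the first student displaced from $e$ is a mover who started there. Hence the arcs can be partitioned into simple directed cycles, each of length at least two, and every school in $K$ lies on at least one. Fix such a partition, and call its members \textbf{move cycles}.

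\subsubsection*{Step 3: Each Move Cycle Lies on One Side}

Suppose a move cycle $C$ meets both sides. Consider the last step at which a school of $C$ displaces a student. Let $e$ be the school and $z$ the student. Either $z=j$ or (O2) applies, so no school of $C$ holds $z$ under $\nu$. Write $C$ as
\[
e=e_0\to e_1\to\dots\to e_r=e,
\]
and let $x\in A_{e_1}$ be the mover on its first arc. Then $x\ne z$, and $x$ was displaced from $e$ before $z$. By (O1),
\begin{equation}\label{eq:zx}
z\in D_e\quad\text{and}\quad z\succ_e x .
\end{equation}

Let $e_p,\dots,e_m$ be the first maximal stretch of consecutive schools opposite to $e$, and put $c=e_m$. The schools $c$ and $e_{m+1}$ are opposite, so Lemma~\ref{lem:transfer}(d) gives $c\to e$. Choose $y\in D_c\cap A_e$. Then $y\succ_e z$.

If $p=1$, apply Lemma~\ref{lem:transfer}(b) to the school $g=e$, the student $z$, and the path $e_1\to\dots\to e_m$. Since $y\in D_{e_m}$ is above $z$ at $e$, we obtain $x\succ_e z$. This contradicts \eqref{eq:zx}.

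If $p>1$, the schools $e_{p-1}$ and $e_p$ are opposite, so Lemma~\ref{lem:transfer}(d) gives $e_{p-1}\to c$. Thus some student in $D_{e_{p-1}}$ belongs to $A_c$ and is above $y$ at $c$. Apply Lemma~\ref{lem:transfer}(b) to the school $g=c$, the student $y\in D_c\cap A_e$, and the path $e_1\to\dots\to e_{p-1}$. We obtain $x\succ_c y$. Now $y\succ_e z\succ_e x$ and $x\succ_c y$, with $y\in D_c$ and $z\in D_e$. Lemma~\ref{lem:transfer}(a) gives $z\in A_c$, although no school of $C$ holds $z$. This is again a contradiction.

\subsubsection*{Step 4: The Last Displacement on the Other Side}

Consider the last step at which a school opposite to $s_1$ displaces a student. Let $c$ be the school and $z$ the student. Since $s_L=s_1$, this is not step $L$, so $z$ is a mover. By (O2), $\nu(z)$ is on the side of $s_1$, and by (O1), $c\to\nu(z)$.

Let $C_1$ be the move cycle containing the arc of $z$, and let $C_2$ be a move cycle through $c$. By Step 3, $C_1$ lies on the side of $s_1$ and $C_2$ lies on the other side. Let $x$ be the mover on the arc of $C_2$ that leaves $c$. Then $x\ne z$, so (O1) gives $x\in D_c$ and $z\succ_c x$.

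Let $w$ be the mover on any arc of $C_1$, and put $a=\lambda_0(w)$, so that $w\in D_a$. We claim that
\begin{equation}\label{eq:three}
w\in D_c,\qquad w\succ_c x,\qquad x\succ_a w .
\end{equation}
\begin{itemize}
\item Since $c\to\nu(z)$ and $a$ can be reached from $\nu(z)$ along $C_1$, Lemma~\ref{lem:transfer}(d) gives $c\to a$. As $w\notin A_c$, Lemma~\ref{lem:transfer}(c) gives $w\in D_c$.
\item Apply Lemma~\ref{lem:transfer}(b) to the school $g=c$, the student $x$, and the path through all schools of $C_1$ that ends at $\lambda_0(z)$. The student $z\in D_{\lambda_0(z)}$ is above $x$ at $c$. Since $\nu(w)$ lies on $C_1$, we obtain $w\succ_c x$.
\item Apply Lemma~\ref{lem:transfer}(b) to the school $g=a$, the student $w$, and the path through all schools of $C_2$ that ends at $c$. Because $c\to a$, some student in $D_c$ belongs to $A_a$ and is above $w$ at $a$. Since $\nu(x)$ lies on $C_2$, we obtain $x\succ_a w$.
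\end{itemize}

The cycle $C_1$ has at least two movers. Name two of them $w$ and $w'$ so that $w\succ_c w'$, and put $a=\lambda_0(w)$. By \eqref{eq:three}, $w\succ_c w'\succ_c x$ and $x\succ_a w$, with $w\in D_a$ and $w'\in D_c$. Lemma~\ref{lem:transfer}(a) gives $x\in A_a$. But $\nu(x)$ lies on $C_2$, opposite to $a$. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:hard}}

The problem in part 1 is in NP: by Lemma~\ref{lem:test}, a proposed equilibrium can be checked with at most $|I||S|+1$ runs of the DA algorithm.

\citet{fhw} show that the following problem is NP-complete. Given a directed graph and distinct vertices $u_1,v_1,u_2,v_2$, decide whether there are vertex-disjoint directed paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$. Take an instance. For $h=1,2$, delete the arcs entering $u_h$ or leaving $v_h$, and merge $u_h$ and $v_h$ into one vertex $r_h$. Then subdivide every arc, including any loop, by a new vertex. Call the result $G$. The instance is positive exactly when $G$ has vertex-disjoint directed cycles $Z_1$ and $Z_2$ through $r_1$ and $r_2$, respectively. The graph $G$ has no loops and no arc between $r_1$ and $r_2$.

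\subsubsection*{Step 1: The School Choice Problem}

For each vertex $v$ of $G$, create a student $v$ and a school $\sigma_v$ with one seat. School $\sigma_v$ ranks the in-neighbors of $v$ first. If $v=r_h$, it ranks $r_{3-h}$ next. It then ranks $v$, followed by everyone else. Unspecified comparisons are arbitrary. Student $r_h$ has the true list $(\sigma_{r_{3-h}},\sigma_{r_h})$. Every other student $v$ has the true list $(\sigma_v)$.

Let $\mu(v)=\sigma_v$ for all $v$, and let $\mu^*$ be obtained from $\mu$ by exchanging the seats of $r_1$ and $r_2$. These are the only individually rational matchings in which nobody prefers an empty school to his assignment. The matching $\mu^*$ gives everyone his first choice, so it is stable and is an equilibrium outcome under every tier structure. The matching $\mu$ is blocked by $(r_2,\sigma_{r_1})$ and $(r_1,\sigma_{r_2})$. Thus $\Stab(R)=\{\mu^*\}$, and Lemmas~\ref{lem:test} and~\ref{lem:run} give $\Out^t(R)\subseteq\{\mu,\mu^*\}$ for every $t$. If $\sigma_{r_1}$ is alone in its tier under $t'$, Lemma~\ref{lem:run} also gives $\Out^{t'}(R)=\{\mu^*\}$.

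All three parts therefore follow once we show that $\mu$ is an equilibrium outcome of the DA mechanism exactly when $Z_1$ and $Z_2$ exist.

\subsubsection*{Step 2: From Cycles to an Equilibrium}

Given $Z_1$ and $Z_2$, let each vertex $v$ on them report $(\sigma_v,\sigma_w)$, where $w$ is its successor. Let every other $v$ report $(\sigma_v)$. The outcome is $\mu$. Suppose $r_2$ reports $(\sigma_{r_1})$. He displaces $r_1$. Since $r_2\notin Z_1$, each student on $Z_1$ then displaces his successor, until the predecessor of $r_1$ displaces $r_2$ from $\sigma_{r_1}$. So $r_2$ is excluded from $\sigma_{r_1}$. Likewise $r_1$ is excluded from $\sigma_{r_2}$. By Lemma~\ref{lem:test}, the profile is an equilibrium.

\subsubsection*{Step 3: From an Equilibrium to Cycles}

Let $Q$ be an equilibrium with outcome $\mu$. By Lemma~\ref{lem:run}, the $(r_2,\sigma_{r_1})$-run of $Q^\circ$ gives a closed rejection chain. Its movers, as defined in Section~\ref{app:chain}, include $r_1$ but not $r_2$, and they permute their seats. If mover $v$ ends at $\sigma_w$, then $v\succ_{\sigma_w}w$. Neither $v$ nor $w$ is $r_2$, so $(v,w)$ is an arc of $G$. The cycle of this permutation through $r_1$ is thus a directed cycle $Z_1$ of $G$ that avoids $r_2$. In the same way, the $(r_1,\sigma_{r_2})$-run gives a cycle $Z_2$ through $r_2$ that avoids $r_1$.

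Suppose $v$ lies on both cycles, with successors $w_1$ and $w_2$. If $v$ is a subdivision vertex, it has only one out-neighbor, so $w_1=w_2$. Otherwise $w_1$ and $w_2$ are subdivision vertices whose only in-neighbor is $v$. Then $v$ has the highest priority at both $\sigma_{w_1}$ and $\sigma_{w_2}$. As $v\notin\{r_1,r_2\}$, he uses the same list in both runs, and he is never rejected by whichever of these schools he lists first. Again $w_1=w_2$. So two cycles that meet must coincide. Since $r_1\in Z_1\setminus Z_2$, they are disjoint.\qed

\subsection{Proofs of Corollaries \ref{cor:order} and \ref{cor:class}}

If each tier of $t$ lies in a tier of $t'$, condition 2 of Theorem~\ref{thm:main} holds for all quotas and priorities. Otherwise some schools $a,b$ share a tier under $t$ but not under $t'$. When $|I|\ge3$, unit quotas and mutually reversed priority orders make them linked, and the inclusion fails at some $R$. This proves Corollary~\ref{cor:order}.

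For Corollary~\ref{cor:class}, the statements about equality and inclusion are the equivalence of conditions 1 and 3. Blocks are connected, and any partition into connected sets is the block partition of a structure that uses those sets as tiers. If all blocks are singletons, Lemmas~\ref{lem:test} and~\ref{lem:run} show that every equilibrium outcome is stable. Conversely, let $\mu$ be stable and let each student list only his assignment, if he has one. By \eqref{eq:easy} and Lemma~\ref{lem:test}, this is an equilibrium with outcome $\mu$.\qed

\subsection{Proof of Proposition \ref{prop:two}}

The inclusion from left to right follows from Corollary~\ref{cor:order}. Let $\mu$ belong to every $\Out^{t(\tau)}(R)$, and let $Q^{(\tau)}$ be an equilibrium under $t(\tau)$ with outcome $\mu$, of the form given by Proposition~\ref{prop:normal}. Set $Q_i=Q^{(\tau)}_i$ if $\mu(i)\in S_\tau$, and let unmatched students list nothing. Then $Q$ is $\mu$-first and $Q^t=Q$.

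Let $s\in S_\tau$ and $s\mathrel{P_j}\mu(j)$. In both $Q$ and $Q^{(\tau)}$, the students assigned to $S_\tau$ submit the same lists, these lists lie in $S_\tau$, and nobody else lists a school of $S_\tau$. Since $Q^{(\tau)}$ excludes $j$ from $s$, so does $Q$. By Lemma~\ref{lem:test}, $\mu\in\Out^t(R)$.\qed

\subsection{Proof of Proposition \ref{prop:welfare}}

If all blocks are singletons, apply Corollary~\ref{cor:class} and (F3). Otherwise some tier contains an Ergin cycle on a pair $(a,b)$. Take the profile $R$ in \eqref{eq:profile} and the equilibrium $Q$ constructed there, with outcome $\mu$.

The matching $\DA(R)$ assigns $I_a\cup\{i\}$ to $a$ and $I_b\cup\{k\}$ to $b$. Both schools strictly prefer it to $\mu$, so neither is protected. If $s\notin\{a,b\}$, change the true list of $k$ to $(a,s,b)$. The same $Q$ is still an equilibrium, because $k$ has his first choice, and it leaves $s$ empty. Under truthful reports to the DA mechanism, $j$ displaces $k$ from $a$, and $k$ is assigned to $s$. So $s$ is not protected.\qed

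\section{Additional Examples}\label{app:ex}

\begin{example}[Every graph is a link graph]\label{ex:graph}
Take any graph on $S$, and give each school one seat. For each edge $\{a,b\}$, create three students $x,y,z$. All schools rank these triples one after another, in a common order. Within the triple of $\{a,b\}$, school $a$ uses the order $y,x,z$, school $b$ uses $x,z,y$, and every other school uses $x,y,z$.

If $i\succ_e j\succ_e k$ and $k\succ_f i$, then $i$ and $k$ belong to one triple and are its first and last members at $e$. No school ranks $z$ above $x$. Only $b$ ranks $z$ above $y$, and only $a$ ranks $y$ above $x$. So this triple links $a$ with $b$ and links no other pair.\hfill$\square$
\end{example}

\begin{example}[With reserves, the order of the tiers matters]\label{ex:reserve}
There are students $j,u,p,x$ and schools $a,b,c$. Schools $a$ and $c$ have one seat each, and $b$ has two. The priority at $c$ is arbitrary, and
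\[
x\succ_a j\succ_a p\succ_a u,\qquad j\succ_b u\succ_b p\succ_b x .
\]
School $b$ has a one-seat minority reserve for $\{p,x\}$, as in \citet{hyy}: it first holds its best proposer from this set, if any, and fills its remaining capacity by priority. The true lists are $R_j=(a,b)$, $R_u=(c)$, $R_p=(a)$ and $R_x=(b)$. Let $\mu$ assign $p$ to $a$, both $j$ and $x$ to $b$, and $u$ to $c$. Only $j$ could do better, and only at $a$.

Under the tier structure $(\{a,b\},\{c\})$, the reports
\[
Q_j=(b),\qquad Q_u=(b,c),\qquad Q_p=(a,b),\qquad Q_x=(b,a)
\]
yield $\mu$. School $b$ never rejects $j$, so to obtain $a$ he must propose there first. He then displaces $p$, who proposes to $b$. School $b$ holds $p$ and $u$ and rejects $x$, who displaces $j$ from $a$. Thus $Q$ is an equilibrium.

Under $(\{c\},\{a,b\})$, take any profile with outcome $\mu$. Student $x$ has the highest priority at $a$ but is assigned to $b$, so $b$ is his first listed school in the second tier. Let $j$ switch to the list $(a)$. Student $u$ still obtains $c$ in the first round. In the second round only $p$ and $x$ can propose to $b$, so $x$ stays there and $j$ obtains $a$. Hence $\mu$ is not an equilibrium outcome under this order.\hfill$\square$
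\end{example}

\end{document}
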